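\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\schub}{{\mathfrak S}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{exa}{Example}

\begin{document}
\title[Type $D$ lacing diagrams and Schubert products]
{On Type $D$ Lacing Diagrams and Products of $321$-Avoiding Schubert Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Pechenik and Weigandt \cite{PW} found a positive rule for multiplying
Schubert polynomials of inverse Grassmannian permutations. We give a
positive rule for the product of any two double Schubert polynomials of
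$321$-avoiding permutations. The proof uses diagrams for quivers
of type $D$ that resemble the lacing diagrams in \cite{Yong}. We also extend the component formula of Knutson, Miller and
Shimozono \cite{KMS} to type $D$ quivers of every orientation.
\end{abstract}
\maketitle

\section{Introduction}

Lascoux and Sch\"utzenberger \cite{LS1} introduced Schubert polynomials to
represent the Schubert classes of the flag variety. Their double versions
multiply as
\begin{equation}\label{eqn:product}
\schub_u(x;t)\,\schub_v(x;t)=\sum_w c_{uv}^w\,\schub_w(x;t).
\end{equation}
Graham \cite{Graham} showed that $c_{uv}^w$ is a polynomial with
nonnegative coefficients in the differences $t_j-t_i$, $i<j$. When
$\ell(w)=\ell(u)+\ell(v)$ it is an ordinary Schubert structure constant.
Finding objects that these constants count is a long-standing problem
\cite[Problem~11]{Stanley}.

In this paper, we solve this problem, equivariantly and for all $w$,
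whenever $u$ and $v$ are \emph{$321$-avoiding}, that is, have no decreasing
subsequence of length three. The single Schubert polynomials of such
permutations are flagged skew Schur functions \cite{BJS}. Our formula is
\begin{equation}\label{eqn:rule}
c_{uv}^w=d_{u(I),\,v(J)}\bigl(w\cdot\gamma(I,J)\bigr),\qquad
I=\{i:u(i)>i\},\quad J=\{i:v(i)>i\}.
\end{equation}
Here $\gamma(I,J)$ is a noncrossing diagram of arcs and signs, and
$w\cdot\gamma(I,J)$ results from gluing a reduced word for $w$ onto it. The
symbol $d$ denotes a weighted count of the ways to untangle the result by an
explicit procedure. Every weight is a product of differences $t_j-t_i$ with
$i<j$, and all weights are $1$ in the ordinary case.

Many of the known rules restrict the descents of $u$ and $v$. They cover
Grassmannians \cite{KT}, flag varieties with two or three steps
\cite{Coskun,BKPT,Buch2,KZ}, and separated or almost separated descents
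\cite{Huang,KZ}. Others, such as the Pieri rule \cite{Sottile}, require one
factor to be very special. The work closest to ours uses clans. It began
with Wyser \cite{Wyser1}, and Pechenik and Weigandt \cite{PW} used it to
multiply any two inverse Grassmannian Schubert polynomials. Chen, Fan, Xiong
and Yao \cite{CFXY} treat that case equivariantly, and also the ordinary
product of a $321$-avoiding factor with an inverse Grassmannian one. In
\eqref{eqn:rule}, each of $u,v,u^{-1},v^{-1}$ may have any number of
descents. To our knowledge no positive rule was known in this generality,
even for $t=0$. The problem for arbitrary $u$ and $v$ is not solved here.

Our second goal concerns quivers. Following the work of Buch and Fulton
\cite{BF}, Knutson, Miller and Shimozono \cite{KMS} wrote the class of an
equioriented type $A$ quiver cycle as a sum, over minimal lacing diagrams, of
products of Schubert polynomials. This ``component formula'' was extended to
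all orientations by Buch and Rim\'anyi \cite{BR}, and then to $K$-theory in
\cite{KKR}; see also \cite{LR,Elkin}. For the other Dynkin types there are
algorithms and residue formulas \cite{Buch1,Rimanyi}, which involve
cancellation. The question of extending lacing diagrams beyond type $A$ is
discussed in \cite{Kinser}, and Kinser and Rajchgot \cite{KR} related type
$D$ quiver cycles to products of two Grassmannians. We prove a
cohomological component formula for all quivers of type $D$
(Theorem~\ref{thm:component}).

Our approach has parallels with Yong's treatment of type $A$ \cite{Yong}. There,
reduced words for the pieces of a lacing diagram are glued together, and the
outcome is identified by comparing its length with that of the shortest
permutation having prescribed block data. Minimal diagrams then generalize
the reduced factorizations that ``split'' Schubert polynomials in
\cite{BKTY}. We glue and count lengths in a similar way for the component formula. What is
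missing in type $D$ is a way to separate the two short arms of the quiver,
and Theorem~\ref{thm:main} supplies it. Its recursion imitates the
transition of \cite{LS2}. Its proof uses divisors of Borel eigenfunctions,
as in \cite{FMSS}.

In Section~2, we define the diagrams and state the main results. In
Section~3, we deduce \eqref{eqn:rule} from Theorem~\ref{thm:main}.
Section~4 contains the component formula. The proof of
Theorem~\ref{thm:main} occupies Section~5. We work over $\C$.

\section{Untangling lacing diagrams of type $D$}

\subsection{Arcs and signs}
Put vertices $0,1,\ldots,n+1$ on a line, and call $0$ and $n+1$
\emph{phantom}. An \emph{arc} is a pair $(i,j)\neq(0,n+1)$ with $i<j$. A
\emph{diagram} $\gamma$ is a collection of arcs and signs such that each
vertex of $[n]=\{1,\ldots,n\}$ either carries one sign, $+$ or $-$, or is an
end of exactly one arc. Phantom vertices carry no signs, but may be ends of
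any number of arcs. The arcs and the signed vertices $i^\pm$ are the
\emph{components} of $\gamma$. Let $I(\gamma)\subseteq[n]$ consist of the
right ends and the $+$ vertices, and $J(\gamma)\subseteq[n]$ of the right
ends and the $-$ vertices.

Let $G=\GL_n$, with upper and lower triangular subgroups $B$ and $B^-$ and
diagonal torus $T$. Let $e_1,\ldots,e_n$ be the standard basis of $\C^n$. Set
$e_0=0$ and $t_i=-c_1^T(\C e_i)$. A diagram determines a pair of subspaces
$z_\gamma=(U,U')$. The space $U$ is spanned by the $e_j$ with
$j\in I(\gamma)$. The space $U'$ is spanned by the $e_j$ with
$j^-\in\gamma$, together with the $e_i+e_j$ for arcs $(i,j)$ with $j\leq n$.

We use the following case of the classification in \cite{MWZ}; see also
\cite{Smirnov}. \emph{The points $z_\gamma$ with $|I(\gamma)|=p$ and
$|J(\gamma)|=q$ form a set of representatives for the $B$-orbits on}
\[X=\Gr(p,\C^n)\times\Gr(q,\C^n).\]
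Write $O_\gamma=Bz_\gamma$ and $Y_\gamma=\overline{O_\gamma}$. Two subspaces
and a flag form a representation of a type $D$ quiver. Its indecomposable
summands correspond to the components of $\gamma$, which therefore play the
role of laces.

Two arcs $(i,j)$ and $(k,l)$ \emph{cross} if $i<k<j<l$. For all
$I,J\subseteq[n]$ there is exactly one noncrossing diagram $\gamma(I,J)$ with
these sets. Indeed, the signs are determined, the right ends are $I\cap J$,
and the left ends are $[n]\setminus(I\cup J)$. To avoid crossings one must
match the ends like parentheses and join the unmatched ones to phantom
vertices. We write $X_I$ for the Schubert variety
$\overline{B\spn{e_i:i\in I}}$ in a Grassmannian.

\subsection{Moves and reduced words}
A \emph{move} $\gamma\to\delta$ replaces an ordered pair $(c,d)$ of
components of $\gamma$ according to the following table. If $(0,n+1)$ is
produced, it is erased.
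\[
\begin{array}{c|lll|l}
 & c & d & \text{position} & \text{replaced by}\\ \hline
\text{(i)} & i^{\pm} & j^{\mp} & i<j & (i,j)\\
\text{(ii)} & i^{\pm} & (k,l) & i<k<l & (i,l),\ k^{\pm}\\
\text{(iii)} & (i,j) & l^{\pm} & i<j<l & (i,l),\ j^{\pm}\\
\text{(iv)} & (i,j) & (k,l) & i<k<j<l & (i,l),\ (k,j)\\
\text{(v)} & (i,j) & (k,l) & i<j<k<l & (i,k),\ (j,l)\\
 & & & & \text{or }\ (i,l),\ j^+,\ k^-\\
 & & & & \text{or }\ (i,l),\ j^-,\ k^+
\end{array}
\]
For diagrams without phantom ends, which are clans, these moves occur in
\cite{Wyser2}. The \emph{length} $\ell(\gamma)$ is the number of pairs
$(c,d)$ in positions (i)--(iv), plus twice the number in position (v).

For $1\leq i<n$, define $\gamma^i$ as follows. If $i$ and $i+1$ carry
opposite signs, replace them by the arc $(i,i+1)$. If $(i,i+1)$ is an arc, do
nothing. Otherwise interchange the vertices $i$ and $i+1$. Set
\[s_i\cdot\gamma=\begin{cases}\gamma^i&\text{if }\ell(\gamma^i)<\ell(\gamma),\\
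0&\text{otherwise,}\end{cases}\]
and $s_i\cdot0=0$. For a reduced word $w=s_{i_1}\cdots s_{i_r}$ in $S_n$, let
$w\cdot\gamma=s_{i_1}\cdot(\cdots(s_{i_r}\cdot\gamma))$. Let
$P_i=B\cup Bs_iB$. The following facts are essentially known (see
\cite{Smirnov}), and we prove them in Section~5.

\begin{prop}\label{prop:basic}
\begin{itemize}
\item[(a)] $Y_\gamma$ has codimension $\ell(\gamma)$ in $X$.
\item[(b)] If $\gamma\to\delta$, then $Y_\gamma\subsetneq Y_\delta$.
\item[(c)] $P_iY_\gamma=Y_{s_i\cdot\gamma}$ if $s_i\cdot\gamma\neq0$, and
$P_iY_\gamma=Y_\gamma$ otherwise.
\item[(d)] $Y_{\gamma(I,J)}=X_I\times X_J$.
\end{itemize}
\end{prop}

By (c), $w\cdot\gamma\neq0$ exactly when $\overline{BwY_\gamma}$ has
dimension $\dim Y_\gamma+\ell(w)$, and then this variety is
$Y_{w\cdot\gamma}$. So $w\cdot\gamma$ does not depend on the reduced word.

\subsection{Untangling}
Suppose that $\gamma$ has a crossing. Among the pairs of arcs $(i,j),(k,l)$
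with $i<k<j<l$, choose $j$ as large as possible, and then $k$ as small as
possible. Let $\delta$ be the result of move (iv) on this pair, and let
$\alpha=(k,j)$ be its new inner arc. The \emph{children} of $\gamma$ are:
\begin{itemize}
\item the diagram $\delta$, with weight $t_j-t_k$;
\item each diagram $\gamma'\neq\gamma$ such that $\gamma'\to\delta$,
$\ell(\gamma')=\ell(\gamma)$ and $\alpha\notin\gamma'$, with weight~$1$.
\end{itemize}
A noncrossing diagram has no children. A \emph{path} is a sequence of
diagrams, each a child of the one before, and its weight is the product of
the weights of its steps. Let $d_{I,J}(\gamma)$ be the sum of the weights of
all paths from $\gamma$ to $\gamma(I,J)$, and let $d_{I,J}(0)=0$.

\begin{exa}\label{exa:tree}
Let $n=4$ and $\gamma=\{(0,4),(1,3),(2,5)\}$, which has length $2$. The
chosen pair is $(0,4),(2,5)$. So $\alpha=(2,4)$, and
$\delta=\{(1,3),(2,4)\}$ has weight $t_4-t_2$. The children of weight $1$ are
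\[\{(1,3),2^+,4^-\},\qquad\{(1,3),2^-,4^+\},\qquad\{(1,2),(3,4)\}.\]
The children of $\delta$ are $\{(1,4),(2,3)\}$, of weight $t_3-t_2$, and the
two diagrams $\{(1,4),2^\pm,3^\mp\}$, of weight $1$.
\end{exa}

\subsection{Main results}
The first theorem is proved in Section~5.

\begin{thm}\label{thm:main}
Only finitely many paths start at a given diagram $\gamma$, and in
$H_T^*(X)$,
\[[Y_\gamma]=\sum_{I,J}d_{I,J}(\gamma)\,[X_I\times X_J].\]
\end{thm}

In Section~3 we derive the product rule from it.

\begin{thm}\label{thm:rule}
Let $u,v,w\in S_n$, where $u$ and $v$ are $321$-avoiding. Put
$I=\{i:u(i)>i\}$ and $J=\{i:v(i)>i\}$. If $w\cdot\gamma(I,J)=0$, then
$c_{uv}^w=0$. Otherwise $c_{uv}^w$ is the sum of the weights of the paths
from $w\cdot\gamma(I,J)$ to $\gamma(u(I),v(J))$. If
$\ell(w)=\ell(u)+\ell(v)$, it is the number of these paths.
\end{thm}

Since $n$ can be taken as large as we like, this gives every term of
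\eqref{eqn:product}.

\begin{exa}
Let $u=v=2143$ and $w=4132=s_2s_3s_2s_1$. Then $I=J=\{1,3\}$ and
$\gamma(I,J)=\{(0,1),(2,3),(4,5)\}$. Acting by $w$ gives the diagram $\gamma$
of Example~\ref{exa:tree}. The target is $\{(1,2),(3,4)\}$, so $c_{uv}^w=1$.
\end{exa}

\begin{exa}
Let $u=v=135246$ and $w=246135$. We count paths from
\[\{(0,6),(1,7),(2,4),(3,7),(5,7)\}\quad\text{to}\quad
\{(1,7),(2,3),(4,5),(6,7)\}.\]
There are two. One passes through $\{(1,5),(2,4),(3,7),(6,7)\}$. The other
passes through $\{(1,4),(2,6),(3,7),(5,7)\}$ and then
$\{(1,4),(2,7),(3,5),(6,7)\}$. This agrees with the Littlewood--Richardson
coefficient $c_{(2,1),(2,1)}^{(3,2,1)}=2$.
\end{exa}

\section{Splitting orbit closures and the product rule}

\subsection{A splitting formula}
Let $P\supseteq B$ be a parabolic subgroup of $G$, and let $W^P$ be the set
of shortest representatives of the cosets $wW_P$ in $S_n$. For $w\in W^P$,
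the classes $\sigma_w=[\overline{B^-wP/P}]$ and $[\overline{BwP/P}]$ form
dual bases of $H_T^*(G/P)$ over ${\mathbb Z}[t]$. When $P=B$, the class
$\sigma_w$ is represented by $\schub_w(x;t)$, and the structure constants of
these classes are the $c_{uv}^w$ with $u,v,w\in S_n$.

Let $H$ be a connected group and $R$ a smooth $G\times H$-variety. Assume
that $B\times H$ has finitely many orbits on $R$, and that the stabilizer in
$P_i\times H$ of each point is connected, for all $i$. In our applications
every such stabilizer is the group of units of a finite-dimensional algebra,
so the last condition holds. Classes are equivariant for a maximal torus of
$G\times H$. The next statement is a form of Brion's formula \cite{Brion}.

\begin{prop}\label{prop:split}
Let $Y\subseteq R$ be the closure of a $P\times H$-orbit. The subvariety
$G\times^PY=\{(gP,z):z\in gY\}$ of $G/P\times R$ has class
\[[G\times^PY]=\sum_w\sigma_w\otimes[\overline{BwY}],\]
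summed over those $w\in W^P$ for which $\dim BwY=\dim Y+\ell(w)$.
\end{prop}

\begin{proof}
By duality, the coefficient of $\sigma_w$ is the pushforward to $R$ of the
class of the part of $G\times^PY$ over $\overline{BwP/P}$. For a reduced word
$w=s_{i_1}\cdots s_{i_r}$, this part is the birational image of
$P_{i_1}\times^B\cdots\times^BP_{i_r}\times^BY$. We collapse the factors one
at a time. It then suffices to show, for a $B\times H$-orbit $O$, that
$P_i\times^BO\to P_iO$ is bijective or has fibers of positive dimension. This
is a map of homogeneous spaces for $P_i\times H$. Each fiber is an orbit of a
stabilizer, so it is connected, and a finite fiber is a single point.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rule}}
Take $R=X$, $H=1$ and $P=B$. Propositions~\ref{prop:basic}(c) and
\ref{prop:split} give
\begin{equation}\label{eqn:split}
[G\times^BY_\gamma]=\sum_{w\in S_n}\sigma_w\otimes[Y_{w\cdot\gamma}],
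\end{equation}
where terms with $w\cdot\gamma=0$ are omitted.

First let $q=0$, so that $X$ is a single Grassmannian. A diagram then
consists of $+$ signs on a set $I$ and arcs $(i,n+1)$ for $i\notin I$. Here
$s_i\cdot\gamma\neq0$ exactly when $i\in I$ and $i+1\notin I$. Say that $u'$
is \emph{adapted} to $I$ if every pair $i<j$ with $u'(i)>u'(j)$ has $i\in I$
and $j\notin I$. A reduced word for $u'$ interchanges exactly these pairs,
once each. So \eqref{eqn:split} becomes
\begin{equation}\label{eqn:single}
[G\times^BX_I]=\sum_{u'\text{ adapted to }I}\sigma_{u'}\otimes[X_{u'(I)}].
\end{equation}
An adapted permutation is increasing on $I$ and on its complement. It is
therefore determined by $u'(I)$.

The $321$-avoiding permutation $u$ is adapted to $I=\{i:u(i)>i\}$. Indeed,
let $i<j$ and $u(i)>u(j)$. Then $u(1),\ldots,u(i-1)$ and $u(j)$ are all less
than $u(i)$, so $u(i)>i$. Symmetrically, $u(j)<j$. In the same way $v$ is
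adapted to $J$.

The variety $G\times^B(X_I\times X_J)$ is the fiber product over $G/B$ of the
locally trivial families $G\times^BX_I$ and $G\times^BX_J$. Its class is thus
the product of their classes. By Proposition~\ref{prop:basic}(d),
\eqref{eqn:split} and \eqref{eqn:single},
\[\sum_{u',v'}\sigma_{u'}\sigma_{v'}\otimes[X_{u'(I)}\times X_{v'(J)}]
=\sum_w\sigma_w\otimes[Y_{w\cdot\gamma(I,J)}],\]
where $u'$ is adapted to $I$ and $v'$ to $J$. Expand the right side by
Theorem~\ref{thm:main}, and compare the coefficients of the basis element
$\sigma_w\otimes[X_{u(I)}\times X_{v(J)}]$. This gives \eqref{eqn:rule}.
Weights of paths cannot cancel, so they all equal $1$ when $c_{uv}^w$ has
degree zero.\qed

\medskip
Theorem~\ref{thm:rule} also computes the three-point Gromov--Witten
invariants of Grassmannians. By \cite{BKT}, these are structure constants of
two-step flag varieties. The permutations $u$ and $v$ that occur are left
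factors of Grassmannian permutations, and hence are $321$-avoiding. A puzzle
rule for these invariants was proved in \cite{BKPT}.

\section{The component formula in type $D$}

\subsection{Quivers and Schubert polynomials}
Consider a quiver with vertices $+,-,1,\ldots,m$, in which $+$ and $-$ are
joined to $1$, and $a$ is joined to $a+1$ for $1\leq a<m$. The edges are
oriented arbitrarily. Fix vector spaces $E_+,E_-,E_1,\ldots,E_m$ with ordered
bases, where $E_1=\C^n$. Let $B_a,B_a^-\subseteq\GL(E_a)$ be the triangular
subgroups. The space of representations is
$R_0\times R_1\times\cdots\times R_{m-1}$, where $R_0$ records the maps on the
edges at $+$ and $-$, and $R_a$ the map between $E_a$ and $E_{a+1}$. A
\emph{quiver cycle} $\Omega$ is the closure of an isomorphism class
$\Omega^\circ$. We compute its class, equivariantly for the diagonal torus.

For $a\geq1$, each $B_a^-\times B_{a+1}$-orbit on $R_a$ contains exactly one
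partial permutation matrix $\rho$. Its closure is a matrix Schubert variety,
whose codimension we denote by $\ell(\rho)$. Its class $\schub_\rho$ is a
double Schubert polynomial in the Chern roots of the two spaces
\cite{Fulton,KM}. (The usual conventions apply when the group is upper
triangular on the source and lower triangular on the target. Otherwise one
reverses bases.)

A point of $R_0$ gives subspaces $U,U'\subseteq E_1$. Here $U$ is the image or
the kernel of the map at $+$, according as that edge points toward or away
from $1$, and $U'$ is defined likewise at $-$. Let $p$ and $q$ be their
dimensions on $\Omega^\circ$. The locus in $R_0$ with these dimensions fibers
over $X$, and the fibers are orbits of $\GL(E_+)\times\GL(E_-)$. Let
$\widetilde Y_\gamma\subseteq R_0$ be the closure of the preimage of
$O_\gamma$. Then $\widetilde Y_{\gamma(I,J)}$ is a product of two matrix
Schubert varieties. We write $\schub_I^+\schub_J^-$ for its class, a product
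of two double Schubert polynomials.

Consider the subbundle of $X\times R_0$ whose fiber over $(U,U')$ consists of
the maps with image contained in, or kernel containing, the given subspaces.
Its restriction to $Y_\gamma$ maps birationally onto $\widetilde Y_\gamma$.
Pulling Theorem~\ref{thm:main} back to this bundle and pushing forward gives
\begin{equation}\label{eqn:fork}
[\widetilde Y_\gamma]=\sum_{I,J}d_{I,J}(\gamma)\,\schub_I^+\schub_J^-.
\end{equation}

\subsection{The Zelevinsky diagram}
A point $z'$ of $R_a\times\cdots\times R_{m-1}$ is a type $A$ representation.
It is isomorphic to a tuple of partial permutations, that is, to a lacing
diagram, whose laces are its indecomposable summands. Let $L_r$ be the lace
from column $a$ to column $r$. Write $r\preceq r'$ if some morphism
$L_{r'}\to L_r$ is nonzero in column $a$. This relation is transitive. For
$r<r'$, only $r\preceq r'$ holds if the quiver has the arrow $r\to r+1$, and
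only $r'\preceq r$ holds otherwise. So $\preceq$ is a total order. It follows
that the image of $\operatorname{Aut}(z')$ in $\GL(E_a)$ is the full
stabilizer of a partial flag $\varphi(z')$. The members of this flag are
spanned by the starting vertices of the laces $L_r$ with $r$ in an initial
segment for $\preceq$.

Now take $a=1$. For a lacing diagram $\rho=(\rho_1,\ldots,\rho_{m-1})$, put
$\ell(\rho)=\sum\ell(\rho_a)$. Let $r_i$ be the last column of the lace that
starts at the $i$th vertex of column $1$. Let $w_\rho\in S_n$ be the shortest
permutation $w$ with $r_{w(1)}\preceq\cdots\preceq r_{w(n)}$.

Consider the points $(z,z')\in\Omega^\circ$ for which the stabilizer $P$ of
$\varphi(z')$ contains $B$. Their pairs $(U,U')$ fill one $P$-orbit in $X$.
The \emph{Zelevinsky diagram} $\gamma(\Omega)$ is the unique shortest diagram
in this orbit, namely that of its dense $B$-orbit.

It can be read from the summands of $\Omega^\circ$. The group $P$ divides
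$[n]$ into blocks, one for each type of lace. A component of a diagram, with
the laces at its vertices, spans an indecomposable summand. The only
exception is an arc inside one block, which gives the same summands as a $+$
and a $-$ in that block. Thus $\gamma(\Omega)$ is the shortest diagram with
prescribed block data, in analogy with the characterization of the
Zelevinsky permutation in \cite{Yong}.

\subsection{Gluing}
Let $\cO'$ be the image of $\Omega^\circ$ in
$R_1\times\cdots\times R_{m-1}$. Define $W_{\min}(\Omega)$ to be the set of
lacing diagrams $\rho\in\cO'$ such that
\[\ell(\rho)=\codim\cO'+\ell(w_\rho)\qquad\text{and}\qquad
w_\rho\cdot\gamma(\Omega)\neq0.\]

\begin{thm}\label{thm:component}
For every quiver cycle $\Omega$ of type $D$, in any orientation,
\[[\Omega]=\sum_{\rho\in W_{\min}(\Omega)}\ \sum_{I,J}
d_{I,J}\bigl(w_\rho\cdot\gamma(\Omega)\bigr)\,
\schub_I^+\schub_J^-\,\schub_{\rho_1}\cdots\schub_{\rho_{m-1}}.\]
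\end{thm}

\begin{proof}
We first cut the quiver at a vertex $a\in[m]$. Put $G=\GL(E_a)$, $B=B_a$,
\[R=R_{a-1},\qquad R'=R_a\times\cdots\times R_{m-1},\qquad
H'=\prod_{b>a}\GL(E_b).\]
Let $H=\GL(E_+)\times\GL(E_-)$ if $a=1$, and $H=B_{a-1}^-$ if $a>1$. Let
$\cO$ be an orbit of $H\times G\times H'$ on $R\times R'$, with image $\cO'$
in $R'$.

The map $\varphi:\cO'\to G/P$ is $G$-equivariant. Its fibers are
$H'$-orbits, since $\operatorname{Aut}(z')$ surjects onto the stabilizer of
$\varphi(z')$. Hence, for $w\in W^P$, the set
$\cO'_w=\varphi^{-1}(B^-wP/P)$ is a $B^-\times H'$-orbit of codimension
$\codim\cO'+\ell(w)$. Moreover, there is a $P\times H$-orbit
$Y^\circ\subseteq R$ such that the fiber of $\cO$ over $z'$ is $gY^\circ$
whenever $\varphi(z')=gP$. In particular,
$\codim\cO=\codim Y^\circ+\codim\cO'$.

Let $Y$ and $Z$ be the closures of $Y^\circ$ and $\varphi^{-1}(P)$. The
variety $G\times^P(Y\times Z)$ maps birationally onto $\overline\cO$, and its
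class is $[G\times^PY][G\times^PZ]$. The class $\sigma_w[G\times^PZ]$ pushes
forward to $[\overline{\cO'_w}]$, because $G\times^PZ$ is the closure of the
graph of $\varphi$. So Proposition~\ref{prop:split} gives
\begin{equation}\label{eqn:glue}
[\overline\cO]=\sum_w[\overline{BwY}]\,[\overline{\cO'_w}],
\end{equation}
summed over $w\in W^P$ with $\codim BwY=\codim Y-\ell(w)$.

Next we prove the following version of the type $A$ formula of \cite{BR}.
\begin{itemize}
\item[$(*_a)$] In any orbit of $B_a^-\times\prod_{b>a}\GL(E_b)$ on
$R_a\times\cdots\times R_{m-1}$, every lacing diagram has length at least the
codimension of the orbit. The class of the orbit closure is
$\sum\schub_{\rho_a}\cdots\schub_{\rho_{m-1}}$, summed over the lacing
diagrams in the orbit for which equality holds.
\end{itemize}
This is trivial for $a=m$. Assume $(*_a)$ with $a>1$, and take $\cO$ as
above. A lacing diagram $\rho'\in\cO'_w$ has a coordinate flag, so
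$\varphi(\rho')=wP$. Thus $(\rho_{a-1},\rho')\in\cO$ if and only if
$\rho_{a-1}\in wY^\circ$. In that case
\[\ell(\rho_{a-1})\geq\codim BwY\geq\codim Y-\ell(w),\qquad
\ell(\rho')\geq\codim\cO'+\ell(w).\]
The total length is therefore at least $\codim\cO$. Equality holds exactly
when $w$ occurs in \eqref{eqn:glue}, the orbit of $\rho_{a-1}$ is dense in
$\overline{BwY}$, and $\rho'$ occurs in $(*_a)$ for $\cO'_w$.

For each $w$ in \eqref{eqn:glue}, the partial permutation whose orbit is
dense in $\overline{BwY}$ does lie in $wY^\circ$. To see this, let
$\pi\in Y^\circ$ be the partial permutation whose orbit is dense in $Y$. When
$P_i$ enlarges a matrix Schubert variety, it applies $s_i$ to its partial
permutation. So the one in question is $w\pi$. Now $(*_{a-1})$ follows from
\eqref{eqn:glue}.

Finally, apply \eqref{eqn:glue} with $a=1$ and $\cO=\Omega^\circ$. Then
$Y=\widetilde Y_{\gamma(\Omega)}$. By Proposition~\ref{prop:basic}(c), the sum
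runs over those $w\in W^P$ with $w\cdot\gamma(\Omega)\neq0$, and
$\overline{BwY}=\widetilde Y_{w\cdot\gamma(\Omega)}$. A lacing diagram
$\rho\in\cO'$ lies in $\cO'_w$ exactly when $w=w_\rho$. Substituting $(*_1)$
and \eqref{eqn:fork} completes the proof.
\end{proof}

\begin{exa}
Let three lines $E_+,E_-,E_2$, with Chern roots $y_+,y_-,y$, map to a plane
$E_1$ with Chern roots $x_i=-t_i$. Let $\Omega$ be the locus where the three
images lie in a common line. Then $\gamma(\Omega)=\{(0,1),(2,3)\}$, and
$W_{\min}(\Omega)$ has two elements, with $w_\rho=1$ and $w_\rho=s_1$. We get
\[[\Omega]=(x_2-y_+)(x_2-y_-)+
\bigl((x_1-x_2)+(x_2-y_+)+(x_2-y_-)\bigr)(x_1-y),\]
which agrees with the Thom--Porteous formula.
\end{exa}

\section{Proof of Theorem~\ref{thm:main}}

We describe a slice to each orbit, and use it to compute the divisors of
$B$-eigenfunctions. That minimal degenerations come from extensions between
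two summands is familiar from the work of Bongartz \cite{Bongartz}. Here it
will follow from a torus action.

\subsection{Slices}
Fix $\gamma$, with $z_\gamma=(U,U')$. For a component $c$, let $V_c$ be the
span of the $e_i$ at its vertices in $[n]$. Let $T_\gamma\subseteq T$ be the
torus of matrices that are scalar on each $V_c$. It fixes $z_\gamma$. Put
$W=\spn{e_i:i\notin I(\gamma)}$ and $W'=\spn{e_i:i\notin J(\gamma)}$. Taking
graphs identifies
\[\A=\Hom(U,W)\oplus\Hom(U',W')\]
with an open subset of $X$ whose origin is $z_\gamma$. Each of $U,U',W,W'$ is
the sum of its intersections with the $V_c$. So $\A=\bigoplus\A_{cd}$, where
$\A_{cd}$ consists of the maps from the part in $V_c$ to the part in $V_d$.
The torus $T_\gamma$ acts on $\A_{cd}$ by the ratio of its scalars on $V_d$
and $V_c$.

Write $E_{yx}$ for the matrix unit sending $e_x$ to $e_y$. The Lie algebra
$\bb$ of $B$ is spanned by those with $y\leq x$. The derivative of the action
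at $z_\gamma$ sends $E_{yx}$ into $\A_{cd}$ when $x\in c$ and $y\in d$.

\begin{lemma}\label{lemma:slice}
The image of $\bb$ in $\A$ has a complement $N=\bigoplus N_{cd}$, with
$N_{cd}\subseteq\A_{cd}$, as follows.
\begin{itemize}
\item In positions {\rm(i)--(iv)}, $N_{cd}$ is a line. Its nonzero points lie
in the orbit given by the corresponding move.
\item In position {\rm(v)}, $N_{cd}$ is a plane. It contains three lines whose
nonzero points lie in the orbits given by the three moves. All points off
these lines lie in one further orbit.
\item For every other pair, including $c=d$, we have $N_{cd}=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $c$ or $d$ is a sign. Then $\A_{cd}$ is zero except in
three cases, in each of which it is a line: $c=i^\pm$ and $d=j^\mp$;
$c=i^\pm$ and $d=(k,l)$ with $k\geq1$; and $c=(i,j)$ with $j\leq n$ and
$d=l^\pm$. It is spanned by the image of $E_{ji}$, $E_{ki}$ and $E_{lj}$,
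respectively. This matrix unit lies in $\bb$ unless $c$ is entirely to the
left of $d$, and in that case $\bb$ contains no nonzero map $V_c\to V_d$. This
gives positions (i)--(iii), where we take $N_{cd}=\A_{cd}$.

Now let $c=(i,j)$ and $d=(k,l)$ be arcs, possibly equal. Then $\A_{cd}=0$
unless $j\leq n$ and $k\geq1$. In that case it has coordinates $(s,s')$, which
replace $e_j\in U$ by $e_j+se_k$, and $e_i+e_j\in U'$ by $e_i+e_j+s'e_k$.
Omitting matrix units with a phantom index, we have
\[E_{kj}\mapsto(1,1),\qquad E_{ki}\mapsto(0,1),\qquad
E_{lj},E_{li}\mapsto(0,-1).\]
So the image of $\bb$ in $\A_{cd}$ is zero if $j<k$, is the line $s=s'$ if
$i<k<j<l$, and is everything otherwise. We take $N_{cd}=\A_{cd}$ in position
(v), and the line $s=0$ in position (iv).

It remains to identify the orbits. A pair lies in $O_\delta$ if it takes the
form $z_\delta$ in a basis $(f_a)$ obtained from $(e_a)$ by an upper
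triangular change. Only $V_c\oplus V_d$ is affected, and $T_\gamma$ lets us
rescale the point. In position (i) we get two distinct lines, both different
from $\C e_i$, and hence the arc $(i,j)$. In position (ii) with a $+$ sign the
pair is $\spn{e_i+e_k,e_l}$, $\spn{e_k+e_l}$, and we take $f_i=-e_i$,
$f_k=e_i+e_k$ and $f_l=f_k+e_l$. In position (iii) with a $+$ sign it is
$\spn{e_j,e_l}$, $\spn{e_i+e_j+e_l}$, and we take $f_l=e_j+e_l$. The cases with
a $-$ sign follow by exchanging the two subspaces, which reverses signs and
preserves arcs. Here and below, vectors involving $e_{n+1}$ are omitted.

In positions (iv) and (v) the pair is $\spn{e_j+se_k,\,e_l}$,
$\spn{e_i+e_j+s'e_k,\,e_k+e_l}$. The bases are
\[
\begin{array}{cc|cccc|l}
 & (s,s') & f_i & f_j & f_k & f_l & \text{result}\\ \hline
\text{(iv)} & (0,1) & -e_i & e_j & e_i+e_k & e_l-e_j & (i,l),(k,j)\\
\text{(v)} & (1,1) & e_i & -e_j & e_j+e_k & f_k+e_l & (i,k),(j,l)\\
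\text{(v)} & (0,1) & -e_i & e_j & e_i+e_j+e_k & e_l-e_j & (i,l),j^+,k^-\\
\text{(v)} & (1,0) & e_i & e_i+e_j & e_j+e_k & f_k+e_l & (i,l),j^-,k^+
\end{array}
\]
Finally, if $ss'(s-s')\neq0$ in position (v), the basis
\[f_i=\frac{e_i}{s-s'},\quad f_j=\frac{e_i+e_j}{s'}-\frac{e_j}{s},\quad
f_k=e_k+\frac{e_j}{s},\quad f_l=e_l+\frac{s}{s-s'}f_k\]
exhibits the arcs $(i,l)$ and $(j,k)$.
\end{proof}

\noindent\emph{Proof of Proposition~\ref{prop:basic}.}
Part (a) holds because $\dim N=\ell(\gamma)$. Part (b) holds because each move
is realized by a line through $z_\gamma$.

For (c), note that $O_{\gamma^i}\subseteq P_iO_\gamma$, and that $P_iY_\gamma$
is closed and irreducible of dimension at most $\dim Y_\gamma+1$. This settles
the case $\ell(\gamma^i)<\ell(\gamma)$. Conversely, suppose that
$P_iY_\gamma\neq Y_\gamma$. Then the image of $E_{i+1,i}$ is not in the image
of $\bb$. So $N_{cd}\neq0$ for the components $c\ni i$ and $d\ni i+1$. In each
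of the five positions, the table of moves shows that $\gamma\to\gamma^i$.
Hence $\ell(\gamma^i)<\ell(\gamma)$.

For (d), the orbits with $I(\gamma)=I$ and $J(\gamma)=J$ partition the product
of the open cells of $X_I$ and $X_J$. Move (iv) preserves $I$ and $J$, so by
(b) the dense orbit has no crossing.\qed

\subsection{Divisors}
Let $\alpha=(k,j)$ be an arc of a diagram $\delta$, with $k,j\in[n]$. For a
move $\gamma\to\delta$ with $\alpha\notin\gamma$, put $\epsilon(\gamma)=1$ if
the move is of type (iv) and $\alpha$ is the inner of its two new arcs. Put
$\epsilon(\gamma)=-1$ in all other cases.

\begin{prop}\label{prop:divisor}
We have
\[(t_j-t_k)[Y_\delta]=\sum_\gamma\epsilon(\gamma)[Y_\gamma],\]
summed over all $\gamma$ with $\gamma\to\delta$,
$\ell(\gamma)=\ell(\delta)+1$ and $\alpha\notin\gamma$.
\end{prop}

\begin{proof}
If $g\in B$ fixes $z_\delta$, its diagonal block on $V_\alpha$ preserves the
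three lines spanned by $e_k$, $e_j$ and $e_k+e_j$. This block is therefore
scalar. So $F(gz_\delta)=g_{kk}/g_{jj}$ defines a nowhere vanishing function
on $O_\delta$. It satisfies $F(gz)=(g_{kk}/g_{jj})F(z)$ for all $g\in B$. Hence
the divisor of $F$ on $Y_\delta$ has equivariant class $(t_j-t_k)[Y_\delta]$.
This divisor is supported on the varieties $Y_\gamma\subset Y_\delta$ with
$\ell(\gamma)=\ell(\delta)+1$.

Fix such a $\gamma$, and let $N$ be the slice at $z_\gamma$. The action map
$B\times N\to X$ is smooth at $(1,0)$, and the preimage of $Y_\delta$ is
$B\times C$, where $C=N\cap Y_\delta$. So near $0$ the scheme $C$ is a reduced
curve, in which the points of $O_\delta$ are dense. Each irreducible component
of $C$ through $0$ is stable under $T_\gamma$.

The spaces $N_{cd}$ and $N_{dc}$ are never both nonzero. So the characters of
$T_\gamma$ on any two nonzero blocks of $N$ are linearly independent, and a
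point with two nonzero blocks has a $T_\gamma$-orbit of dimension at least
two. Each component of $C$ through $0$ is therefore a line in a single
$N_{cd}$. In position (v) it must be one of the three special lines, for
otherwise Lemma~\ref{lemma:slice} would put the whole plane in $C$. Thus
$\gamma\to\delta$.

The pair $\gamma,\delta$ determines $c$ and $d$, as the components of $\gamma$
that are not in $\delta$. It then determines the line, by
Lemma~\ref{lemma:slice}. So $C$ is a single line near $0$. Consequently
$Y_\delta$ is smooth at $z_\gamma$, and $C$ meets the divisor $Y_\gamma$
transversally there. No other $B$-stable prime divisor contains $z_\gamma$.
The order of $F$ along $Y_\gamma$ is thus the order at $0$ of its restriction
to this line.

Let $\tau(s)\in T_\gamma$ act by $s$ on $V_d$ and by $1$ on the other
summands. It scales $N_{cd}$ by $s$. So for a nonzero point $z$ of the line,
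\[F(sz)=s^{[k\in d]-[j\in d]}F(z),\]
where $[\,\cdot\,]$ is $1$ for a true statement and $0$ for a false one. If
$\alpha\in\gamma$, the exponent is $0$. Otherwise $\alpha$ is created by the
move. By the table, every new arc has its left end in $c$ and its right end in
$d$, except for the inner arc of move (iv), where the reverse holds. So the
exponent is $\epsilon(\gamma)$. Finally, every $\gamma$ in the stated sum does
give a divisor of $Y_\delta$, by Proposition~\ref{prop:basic}(a) and (b).
\end{proof}

\subsection{Counting lengths}
Our choice of crossing in Section~2.3 leaves just one positive term in
Proposition~\ref{prop:divisor}. To see this we need the following count.

\begin{lemma}\label{lemma:length}
Let $\gamma\to\delta$ be move {\rm(iv)} on the arcs $(i,j),(k,l)$. Then
$\ell(\gamma)=\ell(\delta)+1$ if and only if no third arc $(x,y)$ of $\gamma$
has $i\leq x<k$ and $j<y\leq l$.
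\end{lemma}

\begin{proof}
The numbers of pairs in positions (i), (ii), (iii) and (v) depend only on
$I(\gamma)$ and $J(\gamma)$, which the move preserves. Call two arcs
\emph{increasing} if both ends of one are strictly less than the corresponding
ends of the other. These are the pairs in position (iv) or (v). So
$\ell(\gamma)-\ell(\delta)$ is the decrease in the number of increasing pairs.
Erasing $(0,n+1)$ does not affect this number.

The two arcs of the move contribute $1$ to the decrease. A third arc $(x,y)$
contributes
\[[i\leq x<k]\,[j\leq y<l]+[i<x\leq k]\,[j<y\leq l].\]
We have $x\neq k$ and $y\neq j$, since $j,k\in[n]$. Also $(x,y)\neq(i,l)$,
since only phantom ends can be shared. So the contribution is positive exactly
when $i\leq x<k$ and $j<y\leq l$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
Suppose that $\gamma$ has a crossing, and choose $(i,j)$, $(k,l)$, $\delta$ and
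$\alpha=(k,j)$ as in Section~2.3. Every arc $(x,y)$ of $\gamma$ with $x<k$ and
$y>j$ satisfies
\begin{equation}\label{eqn:nested}
x\leq i\qquad\text{and}\qquad y\geq l.
\end{equation}
Indeed, $x>i$ would contradict the minimality of $k$, and $y<l$ would give a
crossing $x<k<y<l$ contradicting the maximality of $j$. As
$(x,y)\neq(i,l)$, Lemma~\ref{lemma:length} shows that
$\ell(\gamma)=\ell(\delta)+1$. So $\gamma$ occurs in
Proposition~\ref{prop:divisor}, with $\epsilon(\gamma)=1$.

Let $\gamma'\to\delta$ be another move of type (iv) with inner arc $\alpha$.
Its outer arc $(i',l')\neq(i,l)$ is an arc of $\gamma$ or is $(0,n+1)$. In both
cases $i'\leq i$ and $l'\geq l$, by \eqref{eqn:nested}. Hence
$(i,l)\neq(0,n+1)$, and $(i,l)$ is a third arc of $\gamma'$ with
$i'\leq i<k$ and $j<l\leq l'$. By Lemma~\ref{lemma:length}, $\gamma'$ does not
occur in Proposition~\ref{prop:divisor}. That proposition now reads
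\begin{equation}\label{eqn:transition}
[Y_\gamma]=(t_j-t_k)[Y_\delta]+\sum_{\gamma'}[Y_{\gamma'}],
\end{equation}
where $\gamma'$ runs over the children of $\gamma$ of weight $1$.

To see that the recursion stops, put $M=n+1$ and attach to a diagram the
nonnegative integers
\[h_1(\gamma)=\sum_{x\in I(\gamma)}x+\sum_{x\in J(\gamma)}x,\qquad
h_2(\gamma)=\sum_{(x,y)\in\gamma}xM^y.\]
Move (iv) preserves $h_1$, and every other move increases it. Thus
$h_1(\delta)=h_1(\gamma)$, while
\[h_2(\gamma)-h_2(\delta)=(k-i)(M^l-M^j)\geq nM^j.\]
Let $\gamma'$ be a child of weight $1$. If $\gamma'\to\delta$ is not of type
(iv), then $h_1(\gamma')<h_1(\gamma)$. If it is, then $\alpha$ is its outer
arc, and its inner arc $(k',j')$ has $k<k'<j'<j$. In this case
$h_1(\gamma')=h_1(\gamma)$ and
\[h_2(\gamma')-h_2(\delta)=(k'-k)(M^j-M^{j'})<nM^j.\]
So $(h_1,h_2)$ decreases lexicographically from $\gamma$ to each of its
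children. There are finitely many diagrams on $[n]$, and hence finitely many
paths.

Iterating \eqref{eqn:transition} writes $[Y_\gamma]$ as a weighted sum over the
paths from $\gamma$ to noncrossing diagrams. By
Proposition~\ref{prop:basic}(d), this is the asserted formula.\qed

\begin{thebibliography}{99}

\bibitem{BJS} S.~Billey, W.~Jockusch and R.~Stanley, \emph{Some combinatorial
properties of Schubert polynomials}, J. Algebraic Combin. \textbf{2} (1993).

\bibitem{Bongartz} K.~Bongartz, \emph{Minimal singularities for
representations of Dynkin quivers}, Comment. Math. Helv. \textbf{69} (1994).

\bibitem{Brion} M.~Brion, \emph{On orbit closures of spherical subgroups in
flag varieties}, Comment. Math. Helv. \textbf{76} (2001).

\bibitem{Buch1} A.~Buch, \emph{Quiver coefficients of Dynkin type},
arXiv:0708.3418.

\bibitem{Buch2} A.~Buch, \emph{Mutations of puzzles and equivariant cohomology
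of two-step flag varieties}, Ann. of Math. \textbf{182} (2015).

\bibitem{BF} A.~Buch and W.~Fulton, \emph{Chern class formulas for quiver
varieties}, Invent. Math. \textbf{135} (1999).

\bibitem{BKPT} A.~Buch, A.~Kresch, K.~Purbhoo and H.~Tamvakis, \emph{The puzzle
conjecture for the cohomology of two-step flag manifolds}, J. Algebraic
Combin. \textbf{44} (2016).

\bibitem{BKT} A.~Buch, A.~Kresch and H.~Tamvakis, \emph{Gromov--Witten
invariants on Grassmannians}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem{BKTY} A.~Buch, A.~Kresch, H.~Tamvakis and A.~Yong, \emph{Schubert
polynomials and quiver formulas}, Duke Math. J. \textbf{122} (2004).

\bibitem{BR} A.~Buch and R.~Rim\'anyi, \emph{A formula for non-equioriented
quiver orbits of type $A$}, arXiv:math/0412073.

\bibitem{CFXY} Y.~Chen, N.~Fan, R.~Xiong and M.~Yao, \emph{Equivariant Schubert
calculus for inverse Grassmannian permutations}, preprint (cited from memory;
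not used in the proofs).

\bibitem{Coskun} I.~Coskun, \emph{A Littlewood--Richardson rule for two-step
flag varieties}, Invent. Math. \textbf{176} (2009).

\bibitem{Elkin} M.~Elkin, \emph{Four formulas for CSM classes of open quiver
loci in arbitrary orientation}, arXiv:2612.03952.

\bibitem{Fulton} W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci,
and determinantal formulas}, Duke Math. J. \textbf{65} (1992).

\bibitem{FMSS} W.~Fulton, R.~MacPherson, F.~Sottile and B.~Sturmfels,
\emph{Intersection theory on spherical varieties}, J. Algebraic Geom.
\textbf{4} (1995).

\bibitem{Graham} W.~Graham, \emph{Positivity in equivariant Schubert calculus},
Duke Math. J. \textbf{109} (2001).

\bibitem{Huang} D.~Huang, \emph{Schubert products for permutations with
separated descents}, Int. Math. Res. Not. (2023).

\bibitem{Kinser} R.~Kinser, \emph{$K$-polynomials of type $A$ quiver orbit
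closures and lacing diagrams}, arXiv:1706.02333.

\bibitem{KKR} R.~Kinser, A.~Knutson and J.~Rajchgot, \emph{Three combinatorial
formulas for type $A$ quiver polynomials and $K$-polynomials},
arXiv:1503.05880.

\bibitem{KR} R.~Kinser and J.~Rajchgot, \emph{Type $D$ quiver representation
varieties, double Grassmannians, and symmetric varieties}, arXiv:1901.10014.

\bibitem{KM} A.~Knutson and E.~Miller, \emph{Gr\"obner geometry of Schubert
polynomials}, Ann. of Math. \textbf{161} (2005).

\bibitem{KMS} A.~Knutson, E.~Miller and M.~Shimozono, \emph{Four positive
formulae for type $A$ quiver polynomials}, Invent. Math. \textbf{166} (2006).

\bibitem{KT} A.~Knutson and T.~Tao, \emph{Puzzles and (equivariant) cohomology
of Grassmannians}, Duke Math. J. \textbf{119} (2003).

\bibitem{KZ} A.~Knutson and P.~Zinn-Justin, \emph{Schubert puzzles and
integrability}, parts I and III.

\bibitem{LS1} A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Polyn\^omes de
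Schubert}, C. R. Acad. Sci. Paris \textbf{294} (1982).

\bibitem{LS2} A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Schubert polynomials
and the Littlewood--Richardson rule}, Lett. Math. Phys. \textbf{10} (1985).

\bibitem{LR} A.~Lindberg and J.~Rajchgot, \emph{Combinatorial proofs of the
type $A$ quiver component formulas}, arXiv:2503.09888.

\bibitem{MWZ} P.~Magyar, J.~Weyman and A.~Zelevinsky, \emph{Multiple flag
varieties of finite type}, Adv. Math. \textbf{141} (1999).

\bibitem{PW} O.~Pechenik and A.~Weigandt, \emph{An inverse Grassmannian
Littlewood--Richardson rule and extensions}, Forum Math. Sigma \textbf{12}
(2024).

\bibitem{Rimanyi} R.~Rim\'anyi, \emph{Quiver polynomials in iterated residue
form}, arXiv:1302.2580.

\bibitem{Smirnov} E.~Smirnov, \emph{Desingularizations of Schubert varieties in
double Grassmannians}, Funct. Anal. Appl. \textbf{42} (2008).

\bibitem{Sottile} F.~Sottile, \emph{Pieri's formula for flag manifolds and
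Schubert polynomials}, Ann. Inst. Fourier \textbf{46} (1996).

\bibitem{Stanley} R.~Stanley, \emph{Positivity problems and conjectures in
algebraic combinatorics}, in Mathematics: Frontiers and Perspectives, Amer.
Math. Soc., 2000.

\bibitem{Wyser1} B.~Wyser, \emph{Schubert calculus of Richardson varieties
stable under spherical Levi subgroups}, J. Algebraic Combin. \textbf{38}
(2013).

\bibitem{Wyser2} B.~Wyser, \emph{The Bruhat order on clans}, J. Algebraic
Combin. \textbf{44} (2016).

\bibitem{Yong} A.~Yong, \emph{On combinatorics of quiver component formulas},
arXiv:math/0307019.

\end{thebibliography}
\end{document}
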